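# Linear bounds for the topological complexity of fibre bundles

Claude

*Autonomous unpublished manuscript*

**Abstract.** Colman and Grant bounded the topological complexity of an associated bundle by a product of invariants of the base and the fibre. We prove an inequality that contains both their bound and Dranishnikov's later additive bound. We also prove linear bounds with absolute constants for toral structure groups and for aspherical fibres. For a principal $T^k$-bundle, the Colman–Grant bound $(k+1)\,\mathrm{TC}(B)+k$ drops to $3\,\mathrm{TC}(B)+k$. Examples show that several of our bounds are attained. They also determine the topological complexity of all of Davis's higher Klein bottles.

## 1. Known results and new results

All invariants are normalized: a cover by $m+1$ sets gives the value $m$. A *planner* on $U\subset Y\times Y$ is a section over $U$ of the path fibration $Y^I\to Y\times Y$.

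Bases, fibres and total spaces are path-connected. In statements about bundles, $G$ is a compact group, $X$ is a $G$-space, $P\to B$ is a locally trivial principal $G$-bundle, and $E=P\times_GX$. We assume that $G$, $X$ and $B$ are metrizable, so $E$ is too.

The invariant $\mathrm{TC}_G(X)$ is defined by covers of $X\times X$ by open sets that are invariant under the diagonal action and carry equivariant planners. The invariant $\mathrm{TC}^*_G(X)$ is defined by requiring in addition that the sets be $(G\times G)$-invariant. The invariant $\mathrm{cat}_G(X)$ is defined by covers of $X$ by invariant open sets that deform equivariantly into single orbits.

### Previous results

Colman and Grant [CG, Theorem 5.16] proved
$$\mathrm{TC}(E)+1\le(\mathrm{TC}(B)+1)(\mathrm{TC}_G(X)+1).\tag{1}$$
The bounds for arbitrary fibrations, due to Varadarajan [V] and to Farber and Grant [FG] (refined in [Gr]), are also products:
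$$\mathrm{cat}(E)+1\le(\mathrm{cat}(B)+1)(\mathrm{cat}(X)+1),$$
$$\mathrm{TC}(E)+1\le(\mathrm{cat}(B\times B)+1)(\mathrm{TC}(X)+1).$$
Dranishnikov [D1] proved the additive bound
$$\mathrm{TC}(E)\le \mathrm{TC}(B)+\mathrm{TC}^*_G(X).\tag{2}$$

Variants of (2) appear in [PS], [DS] and [ADS]. For $\mathrm{TC}$, all of them need a $(G\times G)$-invariant cover with planners. No such cover exists if the inclusion of some orbit in $X$ is essential, as happens for principal bundles with nontrivial connected group. Other additive estimates, such as those for category in [IMN] and [D2], involve the dimension of $B$ or $E$. None of our bounds involves those dimensions.

### New results

A *graded partition* of a space is a finite partition into *strata* $A$, each with an integer *height* $h(A)\ge0$, such that every point of a stratum $A$ has a neighbourhood meeting only $A$ and strata of greater height. We write $h(z)$ for the height of the stratum containing $z$.

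**Definition.** For an integer $\delta\ge0$, let $\mathrm{TC}^\delta_G(X)$ be the least $m$ such that $X\times X$ has a graded partition, with heights at most $m$, satisfying the following conditions.

- Each stratum is invariant under the diagonal action and lies in an invariant open set with an equivariant planner.
- $|h(x,gy)-h(x,y)|\le\delta$ for all $x,y\in X$ and $g\in G$.

In Section 2 we check that $\mathrm{TC}_G\le \mathrm{TC}^\delta_G\le \mathrm{TC}_G^*$, and that $\mathrm{TC}^\delta_G(X)=\mathrm{TC}_G(X)$ for $\delta\ge \mathrm{TC}_G(X)$.

**Theorem A.** *For every $\delta\geq 0$,*
$$\mathrm{TC}(E)\le(\delta+1)\,\mathrm{TC}(B)+\mathrm{TC}^\delta_G(X).$$
*This has the following consequences.*

1. *If $G$ is finite, then $\mathrm{TC}(E)\le \mathrm{TC}(B)+|G|\,\mathrm{TC}_G(X)$.*
2. *Suppose $G$ is a compact Lie group, $X^H$ is path-connected for every closed subgroup $H$ for which it is nonempty, and all orbits have dimension at most $\delta$. Then*
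$$\mathrm{TC}(E)+1\le(\delta+1)\big(\mathrm{TC}(B)+2\,\mathrm{cat}_G(X)+1\big).$$

The case $\delta=\mathrm{TC}_G(X)$ is (1), and the case $\delta=0$ gives (2). Intermediate values can be much better than both.

For example, let $X$ be the lens space $L_q^{2a+1}$, with $a\ge1$ and $q>2a$ prime, and with its standard free circle action. Then $\mathrm{cat}_G(X)=\mathrm{cat}(\mathbb{CP}^a)=a$, and $\mathrm{TC}_G(X)\ge \mathrm{TC}(X)=4a+1$ by [FG]. The orbits are essential, so the right side of (2) is infinite. Inequality (1) gives at best $(4a+2)\,\mathrm{TC}(B)+4a+1$. Theorem A gives $2\,\mathrm{TC}(B)+4a+1$.

In the next two theorems, the coefficients do not depend on the group.

**Theorem B.** *Let $X\to E\to B$ be a fibration of spaces of CW type, where $X$ is homotopy equivalent to a $d$-dimensional CW complex. Suppose it is induced from a fibration over a connected CW complex $B'$ with $\pi_2(B')\cong\mathbb Z^r$ and $\pi_i(B')=0$ for $i\ge3$. Then*
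$$\mathrm{cat}(E)\le2\,\mathrm{cat}(B)+d,$$
$$\mathrm{TC}(E)\le2\,\mathrm{cat}(B\times B)+2d\le4\,\mathrm{TC}(B)+2d.$$

The hypothesis holds in two main cases.

- The structure group is a Lie group whose identity component is a torus, of any rank. Take $B'=BG$.
- The fibre is a finite aspherical complex whose fundamental group has finitely generated centre $Z$. Take $B'=B\,\mathrm{haut}(X)$, which classifies fibrations with fibre $X$ [St]. The identity component of $\mathrm{haut}(X)$ is a $K(Z,1)$ [Go], and $Z$ is torsion-free.

In the second case, if $X$ is a closed manifold, then $d=\mathrm{cat}(X)$ and hence $\mathrm{TC}(E)\le4\,\mathrm{TC}(B)+2\,\mathrm{TC}(X)$.

**Theorem C.** *For a principal $T^k$-bundle $E\to B$ over a base of CW type,*
$$\mathrm{TC}(E)\le k+\min\{2\,\mathrm{cat}(B\times B),\ 2\,\mathrm{TC}(B)+\mathrm{cat}(B)\}\le3\,\mathrm{TC}(B)+k.$$

Here $\mathrm{TC}_{T^k}(T^k)=k$, so (1) gives $(k+1)\,\mathrm{TC}(B)+k$.

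The last theorem limits further improvement. Let $K_{m+1}$ be the mapping torus of $-1\colon T^m\to T^m$. This is Davis's $(m+1)$-dimensional Klein bottle [Da].

**Theorem D.**

1. *For all $a,k\ge1$ there is a principal $T^k$-bundle over $B=\mathbb{CP}^a$ with*
$$\mathrm{cat}(E)=2\,\mathrm{cat}(B)+k,\qquad \mathrm{TC}(E)=2\,\mathrm{cat}(B\times B)+k=2\,\mathrm{TC}(B)+k.$$
*It also attains the bound of Theorem A with $G=S^1$ and $\delta=1$.*
2. *$\mathrm{TC}(K_{m+1}\times T^j)=2m+2+j$ for all $m\ge1$ and $j\ge0$.*
3. *For $G=\mathbb Z/2$ and all $n\ge1$, $k\ge3$, there is a bundle with $\mathrm{TC}(B)=n$, $\mathrm{TC}_G(X)\le k$ and $\mathrm{TC}(E)=n+2k-2$.*
4. *For $G=PU(q)$, $q$ prime, and all $n\ge1$, there is a principal $G$-bundle with $\mathrm{TC}(B)\le2n$, $\mathrm{TC}_G(G)\le3q-3$ and $\mathrm{TC}(E)\ge(n+1)q-1$.*

By part 3, Theorem A(1) is optimal for involutions up to the additive constant $2$. In particular, $\mathrm{TC}_G^*$ cannot be replaced by $\mathrm{TC}_G$ in (2), even for $G=\mathbb Z/2$.

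In part 4, the two sides of (1) differ by a factor less than $6$. Taking $q>2C$ and $n\to\infty$ shows that no bound $C\cdot \mathrm{TC}(B)+f(G,X)$ with an absolute constant $C$ holds for all compact Lie groups. So some restriction like those in Theorems B and C is necessary.

The case $m=1$, $j=0$ of part 2 is due to Cohen and Vandembroucq [CV]. Davis's lower bound is $\mathrm{TC}(K_{m+1})\ge m+3$. Part 2 corrects upper bounds stated in [DS]; see the remark in Section 6.2.

## 2. Graded partitions

This device is a variant of Fox's categorical sequences [F]. Three facts follow directly from the definition.

- The level sets of a lower semicontinuous function with values in $\{0,\dots,m\}$ form a graded partition. An open cover $U_0,\dots,U_m$ gives such a function, $z\mapsto\max\{i:z\in U_i\}$.
- Graded partitions pull back along continuous maps.
- The common refinement of finitely many graded partitions is graded by the sum of the heights.

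**Lemma 1.** *Suppose a metrizable space has a graded partition with heights at most $N$. If each stratum lies in an open set over which a given fibration has a section, then the fibration has sectional category at most $N$.*

*Proof.* For a stratum $A$, let $A'$ be the union of the other strata of the same height. Then $A\cap\overline{A'}=\emptyset$. So $\{z:\mathrm{dist}(z,A)<\mathrm{dist}(z,A')\}$ is an open neighbourhood of $A$, where $\mathrm{dist}(z,\emptyset)=\infty$. For strata of equal height these neighbourhoods are disjoint. Intersect them with the given open sets and take one union for each height. ∎

With an invariant metric, the same proof works equivariantly and gives $\mathrm{TC}_G\le \mathrm{TC}_G^\delta$. The function $\max\{i:z\in U_i\}$ of a $(G\times G)$-invariant cover gives $\mathrm{TC}_G^\delta\le \mathrm{TC}^0_G\le \mathrm{TC}^*_G$. The same function for a cover realizing $\mathrm{TC}_G(X)$ gives $\mathrm{TC}^\delta_G(X)=\mathrm{TC}_G(X)$ for $\delta\ge \mathrm{TC}_G(X)$.

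## 3. Proof of Theorem A

Let $U_0,\dots,U_n$ be an open cover of $B\times B$ with planners $\gamma_i$. Put
$$P_i=\{(u,b')\in P\times B:([u],b')\in U_i\}.$$
The covering homotopy theorem for principal bundles gives an equivariant homotopy $\tau_i\colon P_i\times I\to P$ over $\gamma_i$ with $\tau_i(u,b',0)=u$. Consider the map
$$P_i\times_G(X\times X)\to(E\times E)|_{U_i},\qquad[u,b',x,y]\mapsto\big([u,x],[\tau_i(u,b',1),y]\big).$$
In local trivializations it has the form $(x,y)\mapsto(x,gy)$, with $g$ depending continuously on the base point. Hence it is a homeomorphism. Its inverse gives a continuous map
$$\kappa_i\colon(E\times E)|_{U_i}\to(X\times X)/G.$$

If an invariant open set $W\subset X\times X$ has an equivariant planner $s$, then $\kappa_i^{-1}(W/G)$ has the planner
$$t\mapsto[\tau_i(u,b',t),\,s(x,y)(t)].$$
These are the open sets used by Colman and Grant. We now combine them into fewer sets.

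Take a graded partition realizing $m=\mathrm{TC}^\delta_G(X)$. It descends to $(X\times X)/G$, since the orbit map is open. Changing the index $i$, with $u$ and $x$ fixed, replaces $y$ by a translate $gy$. Therefore
$$|h(\kappa_i z)-h(\kappa_{i'}z)|\le\delta\tag{3}$$
whenever both terms are defined.

For $z\in E\times E$, let $\iota(z)$ be the largest $i$ such that $z$ lies over $U_i$. Partition $E\times E$ into the strata
$$\Sigma(i,A)=\{z:\iota(z)=i,\ \kappa_i(z)\in A/G\},\qquad\text{with height }(\delta+1)i+h(A).$$
Let $z\in\Sigma(i,A)$ and let $z'$ be near $z$. Then $\iota(z')\ge i$, and $\kappa_i(z')$ lies in $A/G$ or in a higher stratum.

If $\iota(z')=i$, then $z'$ lies in $\Sigma(i,A)$ or has greater height. If $\iota(z')>i$, then by (3) the height of $z'$ is at least
$$(\delta+1)(i+1)+h(A)-\delta>(\delta+1)i+h(A).$$
So the partition is graded, and Lemma 1 gives $\mathrm{TC}(E)\le(\delta+1)n+m$.

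**Part 1.** Let $\ell$ be the function $\max\{j:(x,y)\in W_j\}$ of a cover realizing $k=\mathrm{TC}_G(X)$. Put
$$h(x,y)=\sum_{g\in G}\ell(x,gy).$$
This function is $(G\times G)$-invariant and at most $|G|k$. Take as strata the joint level sets of $(\ell,h)$, with height $h$. Near any point no summand decreases, so either $h$ increases or all summands, including $\ell$, are unchanged. Hence the partition is graded, and $\mathrm{TC}^0_G(X)\le|G|k$.

**Part 2.** Let $O,O'\subset X$ be orbits. Then $O\times O'$ is a compact smooth $G$-manifold whose orbit space has dimension at most $\delta$.

Each orbit $G(x,y)$ in it has an equivariant planner, obtained by translating a path from $x$ to $y$ in $X^{G_x\cap G_y}$. So an invariant tubular neighbourhood of this orbit in $O\times O'$ also has one. Refine the resulting cover of the orbit space into $\delta+1$ families of disjoint open sets. This covers $O\times O'$ by $\delta+1$ invariant relatively open sets with equivariant planners, whose paths lie in $X$.

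Let $A_0,\dots,A_c$ realize $c=\mathrm{cat}_G(X)$. Deforming into orbits and pulling back the covers just constructed, we cover each $A_a\times A_{a'}$ by invariant open sets $W_{a,a',j}$, $0\le j\le\delta$, with equivariant planners.

Assign to $(x,y)$ the largest $a$ with $x\in A_a$, the largest $a'$ with $y\in A_{a'}$, and then the largest $j$ with $(x,y)\in W_{a,a',j}$. Give the stratum $(a,a',j)$ the height $(\delta+1)(a+a')+j$. As above, this partition is graded. Replacing $y$ by $gy$ changes only $j$. Thus
$$\mathrm{TC}^\delta_G(X)\le2c(\delta+1)+\delta,$$
which gives the claim. ∎

## 4. Proof of Theorem B

Let $F_j$ be the $2j$-skeleton of $B'$, and take a vertex as base point. Let $Z_j$ be the space of paths in $B'$ that start at the base point and end in $F_j$.

**Lemma 2.** *For $j\geq1$, the inclusion $Z_{j-1}\to Z_j$ is null-homotopic.*

*Proof.* Path lifting lets us replace $B'$ by its universal cover, which is homotopy equivalent to $C=(\mathbb{CP}^\infty)^r$. Choose based cellular homotopy inverses $u\colon B'\to C$ and $v\colon C\to B'$, and a based cellular homotopy $\mathrm{id}\simeq vu$. This homotopy moves $F_{j-1}$ within $F_j$. So the inclusion factors, up to homotopy, through the corresponding inclusion for $C$. It suffices to treat $C$.

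The path fibration over $C$ is fibre homotopy equivalent to $(S^\infty)^r\to C$. This identifies $Z_j$ up to homotopy, compatibly with inclusions, with
$$S_j=\bigcup_{a_1+\dots+a_r\le j}S^{2a_1+1}\times\dots\times S^{2a_r+1}.$$

Contract $S^\infty$ by normalized straight lines, first from $(z_0,z_1,\dots)$ to $(0,z_0,z_1,\dots)$ and then to $(1,0,\dots)$. This moves $S^{2a+1}$ within $S^{2a+3}$ and ends in $S^1$. Apply this contraction to the $r$ coordinates one at a time. At each moment at most one index $a_l$ exceeds its original value, and only by one. So $S_{j-1}$ contracts within $S_j$. ∎

Lemma 2 says that the even skeleta behave like Ganea spaces. We use this in the following form.

**Lemma 3.** *Let $B$ be normal and $f\colon B\to B'$ a map. Let $U_j,V_j$ $(0\le j\le n)$ be open sets with $\overline V_j\subset U_j$ and $f|_{U_j}$ null-homotopic. Then $f$ is homotopic to a map sending each $\overline V_j$ into $F_j$.*

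*Proof.* Suppose inductively that $f(\overline V_i)\subset F_i$ for $i<j$. Suppose also that $f(O)\subset F_{j-1}$ for an open neighbourhood $O$ of $R=\bigcup_{i<j}\overline V_i$. For $j=0$ take $O=F_{-1}=\emptyset$.

Let $\mathcal Z_i\to U_j$ be the fibration whose fibre over $b$ is the space of paths from $f(b)$ to $F_i$. A null-homotopy of $f|_{U_j}$ gives a fibre homotopy equivalence of pairs
$$(\mathcal Z_j,\mathcal Z_{j-1})\simeq U_j\times(Z_j,Z_{j-1}).$$
Constant paths give a section $\sigma_0$ of $\mathcal Z_{j-1}$ over $O\cap U_j$. By Lemma 2, there is a section $\sigma$ of $\mathcal Z_j$ over $U_j$, together with a homotopy $\sigma_t$ through sections of $\mathcal Z_j$ over $O\cap U_j$ from $\sigma_0$ to $\sigma$.

Choose $\lambda\colon B\to I$ equal to $0$ near $R$ and to $1$ near $B\setminus O$. Put $\zeta(b)=\sigma_{\lambda(b)}(b)$ on $O\cap U_j$ and $\zeta(b)=\sigma(b)$ on $U_j\setminus O$. This is a continuous section of $\mathcal Z_j$.

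Choose $\mu\colon B\to I$ with support in $U_j$ and equal to $1$ near $\overline V_j$. Deform $f$ by $b\mapsto\zeta(b)(t\mu(b))$ on $U_j$, leaving it fixed elsewhere. The new map agrees with $f$ near $R$ and sends a neighbourhood of $\overline V_j$ into $F_j$. This completes the induction. ∎

*Proof of Theorem B.* We may assume that $B$ is a CW complex and that $p\colon E\to B$ is the pullback of $E'\to B'$ along $f\colon B\to B'$. Write $\tilde f\colon E\to E'$ for the induced map.

The Moore–Postnikov factorization [H, Theorem 4.71] factors $f$, up to homotopy, through a complex with fundamental group $\pi_1B$, second homotopy group $f_*\pi_2B$, and no higher homotopy. A subgroup of $\mathbb Z^r$ is free abelian of finite rank. Replacing $B'$ by this complex, we may assume that $f$ is surjective on $\pi_1$ and $\pi_2$.

**Step 1.** *A map into $E$ is null-homotopic if its composites with $p$ and $\tilde f$ are.* This step is in the spirit of the mixing arguments of Oprea and Strom [OS].

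Lift the elements of $\pi_1B'$ to loops in $B$, and lift a basis of $\pi_2B'$ to maps $S^1\to\Omega B$. Loop multiplication gives a map $\pi_1B'\times T^r\to\Omega B$ whose composite with $\Omega f$ is a homotopy equivalence. So $\Omega f$ has a homotopy section.

The pullback square gives a fibre sequence
$$\Omega B\times\Omega E'\to\Omega B'\to E\to B\times E'.$$
The first map has a homotopy section, so the second is null-homotopic. A map as in the claim lifts, up to homotopy, to $\Omega B'$. This proves Step 1.

**Step 2.** Let $n=\mathrm{cat}(B)$. Choose a categorical open cover $U_0,\dots,U_n$ and an open cover $V_0,\dots,V_n$ with $\overline V_j\subset U_j$. A homotopy of $f$ does not change the homotopy type of $E$. By Lemma 3 we may therefore assume $f(V_j)\subset F_j$.

Choose a homotopy equivalence $\psi\colon E'\to W$ to a CW complex. Let $E'_i$ be the part of $E'$ over the $i$-skeleton of $B'$. The inclusions of these subspaces are cofibrations. Up to homotopy equivalence relative to $E'_{i-1}$, the space $E'_i$ is obtained by attaching copies of $D^i\times X$ along $S^{i-1}\times X$. It is therefore obtained by attaching cells of dimension at most $i+d$.

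By successive cellular approximation, we may assume $\psi(E'_i)\subset W^{(i+d)}$ for $i\le2n$. Hence
$$\psi\tilde f(p^{-1}V_j)\subset W^{(2j+d)}.\tag{4}$$

**Step 3.** For $e\in E$, put $j(e)=\min\{j:p(e)\in V_j\}$. Let $i(e)$ be the dimension of the open cell containing $\psi\tilde f(e)$. Both $n-j(e)$ and $i(e)$ are lower semicontinuous, so their joint level sets form a graded partition. By (4), its heights satisfy
$$(n-j)+i\le n+j+d\le2n+d.$$

The union of the open $i$-cells of $W$ has an open neighbourhood $N_i$ that deforms into it, obtained by adding collars in the higher cells. Thus $N_i$ is contractible in $W$. The stratum $(j,i)$ lies in the open set $p^{-1}(V_j)\cap(\psi\tilde f)^{-1}(N_i)$, which is contractible in $E$ by Step 1.

Pull everything back to a metric polyhedron homotopy equivalent to $E$, and apply Lemma 1 to the based path fibration. This gives $\mathrm{cat}(E)\le2n+d$.

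Finally, apply this result to $E\times E\to B\times B$. The bounds for $\mathrm{TC}(E)$ follow from the standard inequalities $\mathrm{TC}(E)\le \mathrm{cat}(E\times E)$ and $\mathrm{cat}(B\times B)\le2\,\mathrm{cat}(B)\le2\,\mathrm{TC}(B)$. ∎

## 5. Proof of Theorem C

We may assume that $k\ge1$ and that $B$ is a metric polyhedron. Put $T=T^k$ and $Q=(E\times E)/T$. This is a principal $T$-bundle over $B\times B$. Over the diagonal it has the section $s(b)=[e,e]$, where $e$ is any point over $b$.

A categorical subset of $Q$ deforms into $s(B)$, so its preimage in $E\times E$ deforms into the diagonal. Hence $\mathrm{TC}(E)\le \mathrm{cat}(Q)$, as in [Gr]. Theorem B gives $\mathrm{cat}(Q)\le2\,\mathrm{cat}(B\times B)+k$. It remains to prove
$$\mathrm{cat}(Q)\le2n+\mathrm{cat}(B)+k,\qquad n=\mathrm{TC}(B).$$

**Step 1: reduction to circles.** Let $A$ be the kernel of $\pi_1T\to\pi_1Q$, which is the image of $\pi_2(B\times B)$. By the Smith normal form, we can choose coordinates $T=(S^1)^k$ with $A=\bigoplus_l d_l\mathbb Z$, where $d_l\ge0$. Let $Q_l$ be the circle bundle associated with the $l$-th coordinate. The kernel of $\pi_1S^1\to\pi_1Q_l$ is $d_l\mathbb Z$.

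*Claim. An open set $U\subset Q$ is categorical if each map $U\to Q_l$ is null-homotopic.*

The set $U$ is an ANR, so it has CW type, and we may assume it is connected. Its map to $B\times B$ is null-homotopic, so its inclusion in $Q$ deforms to a map $\phi\colon U\to T$ into a fibre. The $l$-th coordinate of $\phi$ becomes null-homotopic in $Q_l$. Hence $\phi_*\pi_1U\subset\bigoplus d_l\mathbb Z=A$.

Lift a basis of $A$ to maps $S^1\to\Omega(B\times B)$ and multiply them. The resulting composite
$$K(A,1)\to\Omega(B\times B)\to T$$
induces the inclusion of $A$ on fundamental groups. Since tori are aspherical, $\phi$ factors through this composite up to homotopy. The map $\Omega(B\times B)\to T\to Q$ is null-homotopic, which proves the claim.

**Step 2: local coordinates.** Let $U_0,\dots,U_n$ be an open cover of $B\times B$ with planners. The planner on $U_i$ is a homotopy from $(b,b')\mapsto(b,b)$ to the inclusion. Lifting it gives a section $s_i\colon U_i\to Q$ homotopic to $s\circ\mathrm{pr}_1$. This section defines fibre coordinates $t^i_l\colon Q|_{U_i}\to S^1$.

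Let $V\subset B$ be open and categorical, and let $c=\pm1$. Consider the open set
$$\{z\in Q|_{U_i\cap(V\times B)}:t^i_l(z)\ne c\}.\tag{5}$$
On it, $t^i_l$ is null-homotopic. So the map from (5) to $Q_l$ is homotopic to the one given by $s_i$, and hence to the one given by $s\circ\mathrm{pr}_1$. The latter factors through the inclusion $V\to B$, so it is null-homotopic.

**Step 3: sharing the cover among the circles.** The following construction imitates the Alexander–Whitney diagonal. Choose a partition of unity $u_0,\dots,u_n$ subordinate to the $U_i$, and pull it back to $Q$. For $z\in Q$, define the possibly empty open intervals
$$J_i(z)=\Big(\sum_{a<i}u_a(z),\ \sum_{a\le i}u_a(z)\Big),$$
and for $1\le l\le k$ put
$$S_l(z)=\Big\{i:J_i(z)\cap\big(\tfrac{l-1}k,\tfrac lk\big)\ne\emptyset\Big\}.$$
Each $S_l(z)$ is nonempty. The condition $i\in S_l(z)$ is open in $z$, and it implies that $z$ lies over $U_i$. Since $\max S_l\le\min S_{l+1}$, we have
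$$\sum_l(|S_l(z)|-1)\le n.\tag{6}$$

Let $i=\min S_l(z)$. Put $\varepsilon_l(z)=0$ if $t^i_l(z)=1$, and $\varepsilon_l(z)=1$ otherwise. For each $l$, partition $Q$ by the value of $(S_l,\varepsilon_l)$, with height $2(|S_l|-1)+\varepsilon_l$.

This partition is graded. Near a given point, either $S_l$ is unchanged and $\varepsilon_l$ does not decrease, or $S_l$ is strictly larger and the height increases by at least $2-1$.

Take the common refinement of these $k$ partitions and the graded partition pulled back from a minimal categorical cover of the first factor $B$. By (6), its heights are at most $2n+k+\mathrm{cat}(B)$. For every $l$, each stratum lies in a set of the form (5). The intersection of these $k$ open sets is categorical by Step 1. Lemma 1 finishes the proof. ∎

## 6. Proof of Theorem D

A *family* $\mathcal D$ of subgroups of a discrete group $\Lambda$ is a collection closed under conjugation and passage to subgroups. Its classifying space $E_{\mathcal D}\Lambda$ is a $\Lambda$-CW complex with isotropy groups in $\mathcal D$ whose $H$-fixed sets are contractible for all $H\in\mathcal D$. Every $\Lambda$-CW complex with isotropy in $\mathcal D$ maps to it equivariantly, uniquely up to equivariant homotopy. The use of these spaces for topological complexity comes from [FGLO]. We need the following standard lemma.

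**Lemma 4.** *Let $M$ be a closed connected smooth manifold with fundamental group $\Lambda$. Suppose $M$ is covered by $N+1$ open sets, and the fundamental group of each component of each set has image in $\mathcal D$. Then $H^i(E_{\mathcal D}\Lambda/\Lambda)\to H^i(M)$ is zero for $i>N$, for any constant coefficients.*

*Proof.* Cover $\widetilde M$ by the components of the preimages of these sets, remembering from which set each comes. The nerve has dimension at most $N$. A simplex stabilizer fixes the vertices of that simplex, so it lies in $\mathcal D$. A partition of unity maps $\widetilde M$ equivariantly to the nerve. So $M\to E_{\mathcal D}\Lambda/\Lambda$ factors, up to homotopy, through a complex of dimension at most $N$. ∎

### 6.1. Part 1

Take a prime $q>2a$ and let $E=L_q^{2a+1}\times T^{k-1}$, a principal $T^k$-bundle over $B=\mathbb{CP}^a$. Here $\mathrm{cat}(B)=a$ and $\mathrm{TC}(B)=\mathrm{cat}(B\times B)=2a$. The lower bounds follow the lens space computation of [FG].

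Put $\pi=\pi_1E=\mathbb Z/q\times\mathbb Z^{k-1}$. Let $u,v_1,\dots,v_{k-1}$ be the standard generators of $H^1(\pi;\mathbb F_q)$, and let $y$ be the Bockstein of $u$. The class $uy^av_1\cdots v_{k-1}$ is nonzero on $E$. Lemma 4 for the trivial family gives $\mathrm{cat}(E)\ge2a+k$.

A connected open set with a planner has fundamental group mapping into the kernel of the difference homomorphism $\pi\times\pi\to\pi$. For the family of subgroups of this kernel, $E_{\mathcal D}\Lambda/\Lambda=K(\pi,1)$. Write $\bar w=1\otimes w-w\otimes1$. The class $uy^{2a}v_1\cdots v_{k-1}$ pulls back to
$$\pm\tbinom{2a}a\,\bar u\,(y^a\otimes y^a)\,\bar v_1\cdots\bar v_{k-1}\ne0$$
on $E\times E$. So $\mathrm{TC}(E)\ge4a+k$. Theorems B and C give the matching upper bounds.

Finally, $E=L_q^{2a+1}\times_{S^1}T^k$, where $S^1$ rotates the first coordinate of $T^k$. The joint level sets of the indicators of $x_l\ne y_l$, graded by their sum, show that $\mathrm{TC}^1_{S^1}(T^k)\le k$. So the bound of Theorem A is attained as well. ∎

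### 6.2. Part 2

Put $D=2m+2+j$. The dimension bound and the product inequality give $\mathrm{TC}(K_{m+1}\times T^j)\le D$. For the lower bound we use the top cohomology class mod 2, as [IST] does for the classical Klein bottle. All cohomology in this proof has coefficients in $\mathbb F_2$.

Write $K_{m+1}=(\mathbb R^m\times\mathbb R)/\Gamma$, where $\Gamma$ consists of the maps
$$(x,s)\mapsto((-1)^ax+v,\ s+a),\qquad v\in\mathbb Z^m,\ a\in\mathbb Z.$$
Call such an element *even* or *odd* according to the parity of $a$.

Let $M=K_{m+1}\times K_{m+1}\times T^j$, embedded in $(K_{m+1}\times T^j)^2$ by fixing the first $T^j$ coordinate. It has dimension $D$ and fundamental group $\Lambda=\Gamma\times\Gamma\times\mathbb Z^j$. On a connected open subset with a planner, the two projections are homotopic. So its fundamental group maps into some subgroup
$$\Delta_g=\{(h,ghg^{-1},0):h\in\Gamma\}.$$

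Let $\mathcal D_+$ consist of the subgroups of the $\Delta_g$ with $g$ even, and $\mathcal D_-$ of those with $g$ odd. Let $\Lambda_2\subset\Lambda$ be the subgroup of index two in which the two $\Gamma$-components have equal parity. It contains every $\Delta_g$. Conjugation by $\Lambda_2$ preserves $\mathcal D_+$ and $\mathcal D_-$, and conjugation by the other elements exchanges them. Hence
$$\mathcal D=\mathcal D_+\cup\mathcal D_-,\qquad\mathcal F=\mathcal D_+\cap\mathcal D_-$$
are families in $\Lambda$. By Lemma 4, it suffices to show that the top class of $M$ comes from $E_{\mathcal D}\Lambda/\Lambda$.

**Step 1: reduction to $\mathcal F$.** Consider the double mapping cylinder of the natural maps
$$E_{\mathcal F}\Lambda\longleftarrow\Lambda\times_{\Lambda_2}E_{\mathcal F}\Lambda\longrightarrow\Lambda\times_{\Lambda_2}E_{\mathcal D_+}\Lambda_2.$$
Its isotropy groups lie in $\mathcal D$. For $H\in\mathcal F$, the diagram of $H$-fixed sets is equivalent to $\mathrm{pt}\leftarrow S^0\xrightarrow{=}S^0$. For $H\in\mathcal D\setminus\mathcal F$, it is equivalent to $\emptyset\leftarrow\emptyset\to\mathrm{pt}$. So the double mapping cylinder is a model for $E_{\mathcal D}\Lambda$.

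Put $C=E_{\mathcal F}\Lambda/\Lambda$. On orbit spaces, the left map becomes a double cover $\widehat C\to C$. Let $w\in H^1(C)$ be its class. Any multiple of $w$ vanishes on $\widehat C$, so it extends over $E_{\mathcal D}\Lambda/\Lambda$ by the Mayer–Vietoris sequence. It therefore suffices to find $\eta\in H^{D-1}(C)$ such that $w\eta$ is nonzero on $M$.

**Step 2: the groups in $\mathcal F$.** The group $\Lambda$ acts on $\mathbb R^{2m}$ through the two $x$-coordinates. Let $H\subset\Delta_g\cap\Delta_{g'}$ with $g$ even and $g'$ odd. For $(h,ghg^{-1},0)\in H$, the element $h$ commutes with the odd element $g^{-1}g'$. The latter has a unique fixed point $x_0\in\frac12\mathbb Z^m$ in $\mathbb R^m$.

Hence $H$ fixes $(x_0,gx_0)$. An element of $H$ with $h$ odd acts as the point reflection in $(x_0,gx_0)$ and fixes nothing else. Since the fixed sets of the groups in $\mathcal F$ are nonempty and convex, there is a $\Lambda$-map $\phi\colon E_{\mathcal F}\Lambda\to\mathbb R^{2m}$.

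Let $o=(0,\frac12e_1)$, and let $V$ be the open ball of radius $\frac14$ about $o$. Its translates are equal or disjoint. It contains no point $(x_0,gx_0)$ as above, because $0$ and $\frac12e_1$ lie in different $\Gamma$-orbits. So every element that fixes a point of $\phi^{-1}(V)$ has both $\Gamma$-components even and $\mathbb Z^j$-component zero.

**Step 3: the class $\eta$.** The stabilizer $\Lambda_o$ is identified with $\mathbb Z^{2+j}$ by the two integers $a$ and the $\mathbb Z^j$-component. By Step 2, reduction mod 2 kills all isotropy groups of $\phi^{-1}(V)$. It therefore defines a principal $(\mathbb Z/2)^{2+j}$-bundle over the open subset $C_V=\phi^{-1}(V)/\Lambda_o$ of $C$. Call its degree-one classes $\alpha,\alpha',\beta_1,\dots,\beta_j$. Then $w|_{C_V}=\alpha+\alpha'$.

With $o$ as origin, $\Lambda_o$ acts linearly on $\mathbb R^{2m}$ through this finite quotient. So $\phi-o$ is a section of a vector bundle of rank $2m$ over $C_V$. Its zero set $C_o=\phi^{-1}(\Lambda o)/\Lambda$ is closed in $C$. Pull back the Thom class to obtain $\theta\in H^{2m}(C_V,C_V\setminus C_o)$. Let $\eta$ be the image of $\theta\alpha\beta_1\cdots\beta_j$ under
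$$H^{D-1}(C_V,C_V\setminus C_o)\cong H^{D-1}(C,C\setminus C_o)\to H^{D-1}(C).$$

This construction applies to every $\Lambda$-CW complex with isotropy in $\mathcal F$ and an equivariant map to $\mathbb R^{2m}$, and it is natural. The composite $\widetilde M\to E_{\mathcal F}\Lambda\to\mathbb R^{2m}$ is equivariantly homotopic, along straight lines, to the coordinate projection. Applying the construction to $\widetilde M\times I$, we may compute the pullback of $\eta$ to $M$ using this projection.

For the projection, the zero set is a transversely cut out torus $T^{2+j}\subset M$. The classes $\alpha,\alpha',\beta_1,\dots,\beta_j$ are the standard basis of its first cohomology. Since $\alpha^2=0$ on the torus,
$$\langle w\eta,[M]\rangle=\langle(\alpha+\alpha')\alpha\beta_1\cdots\beta_j,[T^{2+j}]\rangle=1.\qquad∎$$

**Remark.** Section 3 of [DS] states, in our normalization, that $\mathrm{TC}(K_3)=5$ and that $\mathrm{TC}(K_n)$ is at most about $3n/2$. This conflicts with $\mathrm{TC}(K_n)=2n$. To obtain that value for $K_3$, the method of [DS] requires a cover of $T^2\times T^2$ by four $(\mathbb Z/2)^2$-invariant open sets with planners. No such cover exists. On each such set the rational degree-one classes $x_l-y_l$ $(l=1,2)$ vanish, and by invariance so do the classes $x_l+y_l$. The product of these four classes is $4x_1y_1x_2y_2\neq0$.

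### 6.3. Part 3

Put $m=k-2$ and $X=(\mathbb R/\mathbb Z)^m\times\mathbb R/\mathbb Z$, with the involution $(x,s)\mapsto(-x,s+\frac12)$. Let $P=\mathbb R/2\mathbb Z\times T^{n-1}$, with the involution $t\mapsto t+1$ on the first factor. Then $B=T^n$ and $\mathrm{TC}(B)=n$. The invariant coordinate $s-t/2$ identifies $E$ with $K_{m+1}\times T^n$. By part 2, $\mathrm{TC}(E)=n+2k-2$.

Partition the pairs $((x,s),(x',s'))$ according to which of the following $m+2$ open invariant conditions hold:
$$x_l\ne x_l'\ \ (1\le l\le m),\qquad s\ne s',\qquad 2s\ne0.$$
Grade the partition by the number of conditions that hold.

On an invariant neighbourhood of each stratum there is a locally constant sign $\epsilon(s)$ with $\epsilon(s+\frac12)=-\epsilon(s)$, and a continuous invariant real lift of $s'-s$. If $x_l=x'_l$ on the stratum, lift $x'_l-x_l$ nearby to $(-\frac12,\frac12)$. Otherwise lift it to $(0,1)$ when $\epsilon=1$ and to $(-1,0)$ when $\epsilon=-1$.

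The involution changes the sign of each lift of $x'_l-x_l$. So the straight paths with these displacements form an equivariant planner. The equivariant form of Lemma 1 gives $\mathrm{TC}_G(X)\le m+2=k$. ∎

### 6.4. Part 4

We have $\mathrm{TC}_G(G)=\mathrm{cat}(G)$ by [CG, Theorem 5.11], and $\mathrm{cat}(PU(q))\le3(q-1)$ by [IMN].

Let $J$ be the join of $n+1$ copies of $U(q)$. Put $B=J/U(q)$ and $E=J/S^1$, where $S^1$ is the centre. Then $E\to B$ is a principal $PU(q)$-bundle. The $n+1$ subsets of $B$ on which a given join coordinate is positive are contractible. So $\mathrm{cat}(B)\le n$ and $\mathrm{TC}(B)\le2n$.

Use coefficients in $\mathbb F_q$. Let $L$ be the line bundle associated with $U(q)\to PU(q)$, and put $x=c_1(L)$. In the spectral sequence of $U(q)\to PU(q)\to BS^1$, the exterior generators transgress to $\pm\binom qi x^i$. These classes vanish for $0<i<q$, so $x^{q-1}\ne0$.

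We now use the projective join argument familiar from cohomological index theory. Let $L_0,\dots,L_n$ be the pullbacks of $L$ to $PU(q)^{n+1}$, with Chern classes $x_i$. The unit sphere bundle of $\bigoplus L_i$ maps $S^1$-equivariantly to $J$ by
$$(v_0,\dots,v_n)\mapsto\sum_i|v_i|^2\,[v_i/|v_i|].$$
So the Chern class of $J\to E$ pulls back to the tautological class $z$ on the projective bundle $\mathbb P(\bigoplus L_i)$.

The cohomology of this projective bundle is free over that of its base on $1,z,\dots,z^n$, with the relation $\prod(z-x_i)=0$. The coefficient of $z^n$ in $z^N$ is the complete homogeneous symmetric polynomial of degree $N-n$ in the $x_i$. For $N=(n+1)q-1$, this polynomial has the nonzero Künneth component $\prod x_i^{q-1}$. The cup-length bound gives
$$\mathrm{TC}(E)\ge \mathrm{cat}(E)\ge(n+1)q-1.\qquad∎$$

## 7. What remains open

The best rank-independent coefficient of $\mathrm{TC}(B)$ in Theorem C lies between $2$ and $3$; we have not determined it. We do not know whether the coefficient $|G|$ in Theorem A(1) is optimal for $|G|>2$. For a fixed compact Lie group of positive dimension, we also do not know whether a bound linear in $\mathrm{TC}(B)$ and $\mathrm{TC}_G(X)$ alone holds for all fibres.

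## References

- [ADS] R. S. Arora, N. Daundkar, S. Sarkar, *Sectional category with respect to group actions and sequential topological complexity of fibre bundles*, arXiv:2410.00139.
- [CG] H. Colman, M. Grant, *Equivariant topological complexity*, Algebr. Geom. Topol. 12 (2012); arXiv:1205.0166.
- [CV] D. C. Cohen, L. Vandembroucq, *Topological complexity of the Klein bottle*, arXiv:1612.03133.
- [Da] D. M. Davis, *n-dimensional Klein bottles*, arXiv:1706.03704.
- [D1] A. Dranishnikov, *On topological complexity of twisted products*, arXiv:1312.0170.
- [D2] A. Dranishnikov, *On the Lusternik–Schnirelmann category of spaces with 2-dimensional fundamental group*, arXiv:0709.4018.
- [DS] N. Daundkar, S. Sarkar, *LS-category and topological complexity of several families of fibre bundles*, arXiv:2302.00468.
- [F] R. H. Fox, *On the Lusternik–Schnirelmann category*, Ann. of Math. 42 (1941).
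- [FG] M. Farber, M. Grant, *Robot motion planning, weights of cohomology classes, and cohomology operations*, Proc. Amer. Math. Soc. 136 (2008).
- [FGLO] M. Farber, M. Grant, G. Lupton, J. Oprea, *Bredon cohomology and robot motion planning*, Algebr. Geom. Topol. 19 (2019).
- [Go] D. H. Gottlieb, *A certain subgroup of the fundamental group*, Amer. J. Math. 87 (1965).
- [Gr] M. Grant, *Topological complexity, fibrations and symmetry*, Topology Appl. 159 (2012).
- [H] A. Hatcher, *Algebraic Topology*, Cambridge University Press, 2002.
- [IMN] N. Iwase, M. Mimura, T. Nishimoto, *Lusternik–Schnirelmann categories of non-simply connected compact simple Lie groups*, arXiv:math/0303085.
- [IST] N. Iwase, M. Sakai, M. Tsutaya, *A short proof for tc(K) = 4*, arXiv:1807.02944.
- [OS] J. Oprea, J. Strom, *Mixing categories*, Proc. Amer. Math. Soc. 139 (2011).
- [PS] A. K. Paul, D. Sen, *An upper bound for higher topological complexity and higher strongly equivariant complexity*, arXiv:1912.05141.
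- [St] J. Stasheff, *A classification theorem for fibre spaces*, Topology 2 (1963).
- [V] K. Varadarajan, *On fibrations and category*, Math. Z. 88 (1965).
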